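# A short multiplicative proof of the strong laws for balanced triangular urns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the strong laws of Bose, Dasgupta and Maulik for balanced triangular urns. After division by one positive martingale, a colour count satisfies, on every path, a linear recursion of the same form as the recursion for its mean. The martingale has a positive limit and bounded moments for a reason that holds for every increasing process with bounded steps. What remains is to estimate the sums $\sum_{k\le n}k^{a}\log^d k$. The proof also gives strictly positive limits and convergence in every $L^p$, $p<\infty$. Its almost sure part extends to unbalanced urns.

## 1. The theorem, earlier proofs, and what is new

An urn has colours $1,\dots,K+1$, where $K\ge1$. Its initial composition $C_0$ is a deterministic row vector with positive entries summing to $1$. The replacement matrix $R=(r_{ml})$ is nonnegative and upper triangular, with row sums $1$. At time $n\ge 1$, colour $m$ is drawn with probability $C_{n-1,m}/n$, and row $m$ of $R$ is added to give $C_n$. Let $\mathcal F_n$ be the $\sigma$-field generated by the first $n$ draws.

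A colour $l$ is *leading* if $r_{ll}\ge r_{mm}$ for all $m<l$. The leading colours $1=i_1<\dots<i_{J+1}=K+1$ divide the colours into blocks $B_j=\{i_j,\dots,i_{j+1}-1\}$ for $j\le J$, and $B_{J+1}=\{K+1\}$. Put
$$
\lambda_j=r_{i_ji_j},\qquad \nu_j=\#\{m<i_j:r_{mm}=\lambda_j\},\qquad a_j(n)=n^{\lambda_j}(\log n)^{\nu_j}.
$$
For $j\ge2$, either $\lambda_j>\lambda_{j-1}$ and $\nu_j=0$, or $\lambda_j=\lambda_{j-1}$ and $\nu_j=\nu_{j-1}+1$. In both cases $a_{j-1}(n)=o(a_j(n))$.

Let $\pi^{(j)}=(\pi_l)_{l\in B_j}$ be the left eigenvector of $(r_{ml})_{m,l\in B_j}$ for the eigenvalue $\lambda_j$, normalised by $\pi_{i_j}=1$. That is,
$$
(\lambda_j-r_{ll})\,\pi_l=\sum_{m=i_j}^{l-1}\pi_m r_{ml}\qquad(l\in B_j). \tag{1}
$$
For $j\le J$, let $\rho^{(j)}$ be the column vector $(r_{m,i_{j+1}})_{m\in B_j}$. The hypotheses of [1] are:

- **(A)** $\sum_{m=i_j}^{l-1}r_{ml}>0$ for every non-leading $l\in B_j$ (the colours are "in increasing order").
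- **(B)** $\rho^{(j)}\ne0$ whenever $\lambda_j=\lambda_{j+1}$.

**Theorem 1.** *Assume (A) and (B). There are random variables $V_1,\dots,V_{J+1}$ with values in $(0,\infty)$ such that*
$$
\frac{C_{n,l}}{n^{\lambda_j}(\log n)^{\nu_j}}\longrightarrow \pi_lV_j\qquad(l\in B_j) \tag{2}
$$
*almost surely and in $L^p$ for every $1\le p<\infty$. Moreover:*

1. *If $\nu_j>0$, then $V_j=\nu_j^{-1}\,\pi^{(j-1)}\rho^{(j-1)}\,V_{j-1}$.*
2. *$V_{J+1}=1$, and $V_1=C_{0,1}$ if $r_{11}=0$.*
3. *If $j=1$ and $r_{11}>0$, or if $2\le j\le J$ and $\nu_j=0$, then $V_j$ has unbounded support. In particular, it is non-degenerate.*

This contains the main theorem of [1] (Theorem 3.1 there), which has $p=2$ and does not assert positivity or unbounded support.

### Earlier proofs

*Bose, Dasgupta and Maulik* [1] use induction on the colour and take the first colour from [2]. They treat strict records of the diagonal with a right-eigenvector martingale. For the other colours they prove an $L^1$ bound and then study a second, additive martingale, distinguishing five regimes of its variance.

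*Dasgupta and Maulik* [3] extend the result to all balanced nonnegative matrices and simplify the argument using Kronecker's lemma. Specialised to triangular matrices, theirs is the simplest earlier proof I know. It computes the growth of the means and uses it to bound the variances of the additive martingale's increments, with a separate bound for zero diagonal entries. It then applies a martingale strong law at the appropriate scale (Lemmas 2.4, 2.5 and 2.1 of the arXiv version).

*Janson* [4] proves the most general result I know for triangular urns. He allows random and unbalanced replacements, shows that the limits are positive, and obtains $L^p$ convergence in the balanced case. His proof embeds the urn in a continuous-time branching process and is much longer.

### What is new

The contribution is the proof. Its centre is the exact formula (6) below, which has no additive error term. This removes the step on which [1] and [3] rest: showing that the noise is small compared with the growth rate of the colour.

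- The almost sure convergence needs no estimate of the mean or variance of any colour count.
- The only stochastic estimate, Lemma 2, involves neither $R$ nor any growth rate. Zero diagonal entries and the threshold $\lambda_j/2$ need no separate treatment.
- No right eigenvectors, martingale strong law or embedding are used.
- Positivity and all moments come from the same lemma.

Apart from elementary inequalities and standard facts about integration, we use only the convergence of nonnegative martingales.

The induction on colours and the three growth regimes in Lemma 3 come from [1]. The martingale we use is the classical multiplicative Doob factor (see [5] for continuous time). Deducing positivity of its limit from square summability is in the spirit of Kakutani [6]. Taylor estimates for powers of urn counts appear in Pemantle and Volkov [7].

## 2. Two lemmas

**Lemma 2.** *Let $(X_n)$ be adapted, with $X_0=x>0$ constant and $0\le X_n-X_{n-1}\le1$. Define*
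$$
L_n=\prod_{k=1}^n\frac{X_k}{E[X_k\mid\mathcal F_{k-1}]},\qquad L_0=1 .
$$
*Then $L_n$ converges almost surely to a limit $L_\infty\in(0,\infty)$. For each $p\ge1$ there is a constant $c_p$ such that*
$$
E\big[(L_n/L_k)^p\mid\mathcal F_k\big]\le c_p\qquad(0\le k\le n). \tag{3}
$$

*Proof.* Let $u_i=(X_i-X_{i-1})/X_{i-1}$ and $v_i=E[u_i\mid\mathcal F_{i-1}]$. Both lie in $[0,1/x]$, and $L_i/L_{i-1}=(1+u_i)/(1+v_i)$. Since
$$
\frac{u_i^2}{1+u_i}=\frac{(X_i-X_{i-1})^2}{X_{i-1}X_i}\le\frac1{X_{i-1}}-\frac1{X_i},
$$
we have $\sum_i u_i^2\le b:=(1+1/x)/x$ on every path.

Take $p\ge1$ or $p=-x/2$. The function $p\log(1+u)-\log(1+pu)$ is smooth on $[0,1/x]$, and it vanishes at $0$ together with its derivative. So it is at most $Au^2$ on that interval, for some constant $A\ge0$. Also $(1+v_i)^p\ge1+pv_i>0$ by Bernoulli's inequality. Hence
$$
\Big(\frac{L_n}{L_k}\Big)^p\le e^{Ab}\prod_{i=k+1}^n\frac{1+pu_i}{1+pv_i}.
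$$
The $i$th factor has conditional mean $1$ given $\mathcal F_{i-1}$. This proves (3), including for $p=-x/2$.

Finally, $L_n$ is a positive martingale, so it has a finite limit almost surely. Fatou's lemma and (3) give $E[L_\infty^{-x/2}]<\infty$, so $L_\infty>0$ almost surely. ∎

The second lemma is calculus. Fix $x>0$ and $r\ge0$, and put $\Pi_n=\prod_{k=1}^n(1+r/k)$. Since $\log(1+r/k)=r/k+O(k^{-2})$, we have $\Pi_n\sim\gamma n^r$ for some $\gamma>0$. For a nonnegative sequence $f$, the recursion
$$
y_0=x,\qquad y_n=\Big(1+\frac rn\Big)y_{n-1}+\frac{f_{n-1}}n
$$
has the solution
$$
y_n[f]=\Pi_n\Big(x+\sum_{k=1}^n\frac{f_{k-1}}{k\,\Pi_k}\Big). \tag{4}
$$

**Lemma 3.** *Suppose $f_n/(n^s\log^dn)\to w\in[0,\infty)$, where $s\in\mathbb R$ and $d\ge0$.*

- *(a) If $s<r$, then $y_n[f]/n^r$ has a limit in $(0,\infty)$.*
- *(b) If $s=r$, then $y_n[f]/(n^s\log^{d+1}n)\to w/(d+1)$.*
- *(c) If $s>r$, then $y_n[f]/(n^s\log^dn)\to w/(s-r)$.*

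*Proof.* The $k$th summand in (4) is $(w/\gamma+o(1))\,k^{s-r-1}\log^dk$. By comparison with an integral, $\sum_{k\le n}k^{s-r-1}\log^dk$ converges in case (a). It is asymptotic to $(\log n)^{d+1}/(d+1)$ in case (b), and to $n^{s-r}(\log n)^d/(s-r)$ in case (c). ∎

## 3. Proof of Theorem 1

**The exact formula.** Fix a colour $l$ and write
$$
X_n=C_{n,l},\qquad x=C_{0,l},\qquad r=r_{ll},\qquad G_n=\sum_{m<l}r_{ml}\,C_{n,m}.
$$
The steps of $X$ lie in $[0,1]$, so Lemma 2 applies. The drawing rule gives
$$
E[X_n\mid\mathcal F_{n-1}]=\Big(1+\frac rn\Big)X_{n-1}+\frac{G_{n-1}}n. \tag{5}
$$
Divide (5) by $L_{n-1}$. By the definition of $L_n$, the left side becomes $X_n/L_n$. So $X_n/L_n$ solves the recursion above with $f_n=G_n/L_n$, and
$$
\boxed{\;X_n=L_n\,y_n[G/L]=\Pi_n\Big(xL_n+\sum_{k=1}^n\frac{G_{k-1}}{k\,\Pi_k}\cdot\frac{L_n}{L_{k-1}}\Big).\;} \tag{6}
$$
Since $G_{k-1}$ is $\mathcal F_{k-1}$-measurable, (3) gives $\|G_{k-1}L_n/L_{k-1}\|_p\le c_p^{1/p}\|G_{k-1}\|_p$. Minkowski's inequality applied to (6) therefore gives, for every $p\ge1$,
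$$
\|X_n\|_p\le c_p^{1/p}\;y_n\big[(\|G_k\|_p)_{k\ge0}\big]. \tag{7}
$$

**Convergence.** We prove (2), with a strictly positive limit, by induction on $l$. The variable $V_j$ is defined when we reach $l=i_j$.

Let $l\in B_j$. If $l>1$, let $B_h$ be the block containing $l-1$, and put $(s,d)=(\lambda_h,\nu_h)$. Blocks before $B_h$ have smaller scales, so the induction hypothesis gives
$$
\frac{G_n}{n^s\log^dn}\longrightarrow W:=\sum_{m=i_h}^{l-1}r_{ml}\,\pi_mV_h \tag{8}
$$
almost surely and in every $L^p$. If $l=1$, then $G=0$, and the same convergence holds with $(s,d,W)=(-1,0,0)$.

Apply Lemma 3 on each path to $f=G/L$, with $w=W/L_\infty$. Then multiply by $L_n\to L_\infty$, as in (6). The three parts of the lemma give the following almost sure limits.

- (a) If $l=i_j$ and $\nu_j=0$, then $s<r=\lambda_j$. So $X_n/a_j(n)$ has a limit in $(0,\infty)$, which we call $V_j$.
- (b) If $l=i_j$ and $\nu_j>0$, then $h=j-1$, $s=r$ and $d+1=\nu_j$. So $X_n/a_j(n)\to V_j:=W/\nu_j$. This is assertion 1, and $W>0$ by (B).
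- (c) If $l>i_j$, then $h=j$ and $s=\lambda_j>r$. So $X_n/a_j(n)\to W/(\lambda_j-r)$, which equals $\pi_lV_j$ by (1). Here $W>0$ by (A).

By (8), Lemma 3 also applies to $f_n=\|G_n\|_p$, with the same $s$ and $d$. Hence (7) shows that $X_n/a_j(n)$ is bounded in every $L^p$. All its positive powers are thus uniformly integrable, so it converges in every $L^p$. This completes the induction.

**The constant limits.** If $r_{11}=0$, the first column of $R$ vanishes, so $V_1=C_{0,1}$.

Next, $\lambda_J<1$. Otherwise row $i_J$ would vanish off the diagonal, so $r_{i_J,i_J+1}=0$. This contradicts (A) if $i_J+1\in B_J$, and (B) if $i_J+1=K+1$. Thus $a_{J+1}(n)=n$ and the first $K$ counts are $o(n)$. The total count is $n+1$, so $V_{J+1}=1$.

**Non-degeneracy.** In the situation of assertion 3, take $l=i_j$. Then $0<r<1$ and $a_j(n)=n^r$. By (5), $X_n/\Pi_n$ is a submartingale. It converges in $L^1$ to $V_j/\gamma$, so
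$$
E[V_j\mid\mathcal F_n]\ge\gamma X_n/\Pi_n .
$$
With positive probability the first $n$ draws all have colour $l$, and then $X_n\ge rn$. Hence $\operatorname{ess\,sup}V_j\ge\gamma rn/\Pi_n$ for every $n$. The right side is asymptotic to $rn^{1-r}$, which tends to infinity. ∎

## 4. A by-product: unbalanced urns

This section is not needed for Theorem 1. Janson [4, Remark 1.11] observes that discrete-time martingales seem to work well for balanced urns, while the continuous-time embedding works better for unbalanced ones. Lemma 2 does not use balance, so our argument also gives a short discrete-time proof of the following special case of his Theorem 1.8.

Let $R$ be any nonnegative upper triangular matrix with no zero row, and let $C_0$ be deterministic with positive entries. Colours are drawn with probabilities proportional to their counts. We do not assume (A) or (B).

Define pairs $(s_l,d_l)$ recursively. Let $(s,d)$ be the lexicographically largest pair $(s_m,d_m)$ with $m<l$ and $r_{ml}>0$, or $(-1,0)$ if there is no such $m$. Set
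$$
(s_l,d_l)=\begin{cases}(r_{ll},0)&\text{if }s<r_{ll},\\ (s,d+1)&\text{if }s=r_{ll},\\ (s,d)&\text{if }s>r_{ll}.\end{cases}
$$
Let $(\sigma,\delta)$ be the largest of all the pairs $(s_l,d_l)$. Then $\sigma\ge r_{K+1,K+1}>0$.

**Proposition 4.** *For every colour $l$, the ratio $C_{n,l}\big/\big(n^{s_l/\sigma}(\log n)^{d_l-\delta s_l/\sigma}\big)$ converges almost surely to a limit in $(0,\infty)$.*

*Proof.* Write $\alpha_n\approx\beta_n$ if $\alpha_n/\beta_n$ converges almost surely to a limit in $(0,\infty)$. Multiply $R$ and $C_0$ by a common constant so that all $r_{ml}\le1$. Let $T_n$ be the total count, and put $h_k=1/T_{k-1}$ and $t_n=h_1+\dots+h_n$. Since $R$ has no zero row, $kh_k$ stays between two positive constants. Thus $t_n\to\infty$ and $\sum h_k^2<\infty$.

Formulas (5) and (6) hold with $h_k$ in place of each $1/k$, and now $\Pi_n=\prod_{k\le n}(1+rh_k)\approx e^{rt_n}$. We claim that
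$$
C_{n,l}\approx e^{s_lt_n}\,t_n^{d_l}. \tag{9}
$$
Assume this for the colours before $l$. Then either $G=0$, or
$$
\frac{h_kG_{k-1}}{\Pi_kL_{k-1}}\approx h_k\,e^{(s-r)t_k}\,t_k^d\sim\int_{t_{k-1}}^{t_k}e^{(s-r)t}\,t^d\,dt .
$$
The sum of these terms over $k\le n$ converges if $s<r$. It is $\approx t_n^{d+1}$ if $s=r$, and $\approx e^{(s-r)t_n}t_n^d$ if $s>r$. In every case (6) gives (9).

Summing (9) over the colours gives $T_n\approx e^{\sigma t_n}t_n^\delta$. The same integral comparison then gives
$$
n=\sum_{k=1}^nh_kT_{k-1}\approx e^{\sigma t_n}t_n^\delta .
$$
Hence $t_n\sim\sigma^{-1}\log n$ and $e^{t_n}\approx n^{1/\sigma}(\log n)^{-\delta/\sigma}$. Substituting these into (9) finishes the proof. ∎
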